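\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofof}[1]{\par\medskip\noindent{\it Proof of #1.}\ }{\hfill$\Box$\par\medskip}

\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\F{{\mathbb F}}
\def\M{{\mathscr M}}
\def\cF{{\mathcal F}}
\def\ee{\mathrm{e}}
\def\oT{{\overline T}}
\newcommand{\parent}[1]{{\buildrel \leftarrow \over {#1}}}

\begin{document}

\centerline{\Large\bf A short proof of the phase transition for favorite sites}
\smallskip
\centerline{\Large\bf of randomly biased walks on a Galton--Watson tree}
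\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\leftskip=1.5cm \rightskip=1.5cm \small
\noindent{\slshape\bfseries Summary.} Chen, de Raph\'elis and Hu~\cite{CRH} found that the favorite sites of a diffusive or subdiffusive randomly biased walk on a Galton--Watson tree are governed by an exponent $\kappa\in(1,\infty]$. They are eventually confined to a finite set if $\kappa>2$, they are confined to it in probability if $\kappa=2$, and they alternate between bounded and polynomially large heights if $\kappa<2$. We give a short proof of the whole theorem, and remove its non-lattice assumption. A law of large numbers for pairs of excursions reduces the problem to the largest local time of one excursion. This variable is then controlled by one-step inequalities for power sums of the edge local times. No change of measure or sharp tail estimate is needed.\par}

\section{Introduction}\label{s:intro}

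Erd\H os and R\'ev\'esz~\cite{ER} asked whether the most visited sites of a recurrent walk stay near its starting point. The answer is no for the simple random walk on $\mathbb Z$ (Bass and Griffin~\cite{BG}) and for Sinai's walk (Hu and Shi~\cite{HS00}). It is yes, in the sense of tightness, for randomly biased walks on trees in the slow regime (Hu and Shi~\cite{HS15}). In the diffusive and subdiffusive regimes, Chen, de Raph\'elis and Hu~\cite{CRH} discovered a phase transition. The purpose of this paper is to derive their theorem by elementary means.

The model is that of Lyons and Pemantle~\cite{LP}. Let $(A_1,\dots,A_\nu)$ be a random vector with positive entries and random length $\nu\in\{0,1,2,\dots\}$, with $\E(\nu)\in(1,\infty]$. Starting from a root $\varnothing$, give each vertex $x$ an independent copy ${\bf A}(x)=(A(x^{(1)}),\dots,A(x^{(\nu_x)}))$ of this vector, and children $x^{(1)},\dots,x^{(\nu_x)}$. This produces a marked Galton--Watson tree $\T$, whose law is denoted by $\P$. We write $|x|$ for the generation of $x$ and $\parent{x}$ for its parent. The root receives an auxiliary parent $\parent{\varnothing}\notin\T$. Put $\omega(\parent{\varnothing},\varnothing):=1$ and, for $x\in\T$,
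$$
\omega(x,\parent{x}):=\frac1{1+\sum_{i=1}^{\nu_x}A(x^{(i)})},\qquad
\omega(x,x^{(i)}):=A(x^{(i)})\,\omega(x,\parent{x}).
$$
Under the quenched law $P_\omega$, the walk $(X_n)_{n\ge0}$ starts at $\varnothing$ and has transition probabilities $\omega$. The annealed law is $\p(\cdot):=\int P_\omega(\cdot)\,\P(\mathrm d\omega)$. Conditioning $\P$ and $\p$ on $\{\#\T=\infty\}$ gives $\P^*$ and $\p^*$.

Let $\psi(t):=\E(\sum_{i=1}^\nu A_i^t)$. The following hypotheses are in force throughout. First,
\begin{equation}\label{hyp1}
\psi(1)=1,\qquad \E\Big(\sum_{i=1}^\nu A_i|\log A_i|\Big)<\infty,\qquad \E\Big(\sum_{i=1}^\nu A_i\log A_i\Big)<0.
\end{equation}
Second,
\begin{equation}\label{kappa}
\begin{cases}
\mbox{either $\psi(\kappa)=1$ for some $\kappa\in(1,\infty)$,}\\
\mbox{or $\psi<1$ on $(1,\infty)$, in which case $\kappa:=\infty$.}
\end{cases}
\end{equation}
Third, for some $\alpha>\kappa$ if $\kappa<\infty$, and for some $\alpha>2$ if $\kappa=\infty$,
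\begin{equation}\label{hyp2}
\E\Big[\Big(\sum_{i=1}^\nu A_i\Big)^\alpha\Big]<\infty.
\end{equation}

The local times and the set of favorite sites at time $n\ge1$ are
$$
L_n(x):=\sum_{i=1}^n1_{\{X_i=x\}},\qquad \F(n):=\Big\{x\in\T: L_n(x)=\max_{y\in\T}L_n(y)\Big\}.
$$
Let $\M$ be the set of vertices at which the invariant measure of the walk is largest; see~\eqref{M}. It is almost surely finite and non-empty.

\begin{theorem}\label{t:main} Assume~\eqref{hyp1},~\eqref{kappa} and~\eqref{hyp2}.

(i) If $\kappa\in(2,\infty]$, then $\p^*$-almost surely, $\F(n)\subset\M$ for all large $n$.

(ii) If $\kappa=2$, then $\p(\F(n)\subset\M)\to1$ as $n\to\infty$. In particular, $(\sup_{x\in\F(n)}|x|)_{n\ge1}$ is tight.

(iii) If $1<\kappa<2$, then for every $\varepsilon>0$, $\p^*$-almost surely,
\begin{align}
\limsup_{n\to\infty}\ n^{-\frac{\kappa-1}\kappa+\varepsilon}\inf_{x\in\F(n)}|x|&=\infty,\label{far}\\
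\liminf_{n\to\infty}\ \sup_{x\in\F(n)}|x|&<\infty.\label{near}
\end{align}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of~\cite{CRH}, where for $\kappa\le2$ the point process $(\log A_i)$ is also required to be non-lattice. The possibility of removing that condition is raised in Remark 1.2 there.
\end{remark}

The proof in~\cite{CRH} goes through two-sided tail estimates for the largest local time of an excursion. It uses a spinal decomposition of a multi-type Galton--Watson tree along optional lines, together with the tail theorems of Kesten~\cite{K73}, Afanasyev~\cite{Af} and de Raph\'elis~\cite{R}, the displacement exponent of Hu and Shi~\cite{HS07}, and the local time asymptotics of Hu~\cite{H}. Later, X.~Chen and de Raph\'elis~\cite{CR} obtained exact tail equivalents for the largest edge local time, again by spinal methods, and Kagan~\cite{Ka2} obtained scaling limits for the return times. We use none of these results. Nor do we recover the two-sided tail estimates: it turns out that Theorem~\ref{t:main} needs much less.

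To explain this, cut the trajectory into excursions at the times
$$
\oT_0:=0,\qquad \oT_n:=\inf\{k>\oT_{n-1}: X_{k-1}=\parent{\varnothing},\ X_k=\varnothing\},
$$
and set
$$
\xi_i(x):=L_{\oT_i}(x)-L_{\oT_{i-1}}(x),\qquad \xi_i^*:=\max_{x\in\T}\xi_i(x),\qquad i\ge1.
$$
The excursions are i.i.d.\ under $P_\omega$. Because the invariant measure is square-summable, distinct excursions overlap very little far from the root. We deduce in Proposition~\ref{p:one} that, after $n$ excursions, a favorite site outside $\M$ must have received more than $n/2$ visits from a single excursion. For $\kappa>2$, a first moment bound shows that $\xi_1^*$ is integrable, which rules this out. For $\kappa\le2$ we need the following qualitative information.

\begin{theorem}\label{t:tail} Assume~\eqref{hyp1},~\eqref{kappa} and~\eqref{hyp2}.

(i) For every $r>0$, $\p(\xi_1^*>r)\le2/r$.

(ii) If $\kappa=2$, then $r\,\p(\xi_1^*>r)\to0$ as $r\to\infty$.

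(iii) If $1<\kappa<2$, then $E_\omega(\xi_1^*)=\infty$, $\P^*$-a.s.
\end{theorem}

All three parts come from the sum of the edge local times over a generation. This is a martingale under $\p$, and it reaches zero because the walk is recurrent. Part (i) is Doob's inequality. Parts (ii) and (iii) compare the fluctuations of this martingale with the sum of the $p$-th powers of the edge local times, whose conditional mean is multiplied by about $\psi(p)$ at each generation.

Several ingredients are borrowed. The branching structure of edge local times goes back to Kesten, Kozlov and Spitzer~\cite{KKS} and, for this model, to A\"\i d\'ekon and de Raph\'elis~\cite{AR}. The martingale above serves in~\cite{AR,CRH,CR} as the density of a change of measure. The set $\M$ comes from~\cite{HS15}, and the central role of $\xi_1^*$ from~\cite{CRH}. That a distant vertex is typically visited by at most one excursion has been used repeatedly in this model, see~\cite{AR,AD,Ka1}. Proposition~\ref{p:one} is a form of this principle which requires no estimate on heights.

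The remaining sections are arranged as follows.
\begin{itemize}\itemsep0pt
\item Section~\ref{s:pre} collects the classical facts we quote and proves the inequalities for power sums.
\item Section~\ref{s:large} contains the reduction to one excursion and the case $\kappa>2$.
\item Section~\ref{s:tail} proves Theorem~\ref{t:tail}.
\item Section~\ref{s:small} treats the cases $1<\kappa<2$ and $\kappa=2$.
\end{itemize}

The letters $c,c'$ stand for positive constants which may change from line to line. They depend only on the law of $(A_1,\dots,A_\nu)$ and on the exponents appearing in the formula; any other dependence is shown by a subscript. We set $\inf\emptyset:=\infty$ and $\max\emptyset:=0$.

\section{Preliminaries}\label{s:pre}

We treat in turn the environment, the edge local times and the duration of the excursions. Besides textbook probability, the paper quotes only the Nash-Williams recurrence criterion and the three statements in Facts~\ref{f:classical} and~\ref{f:biggins}.

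\begin{fact}\label{f:classical}
(i) {\rm (Hoeffding; see~\cite[Section 5.4]{S})} If $Y_1,Y_2,\dots$ are i.i.d.\ and $H$ is a symmetric measurable function with $E|H(Y_1,Y_2)|<\infty$, then $n^{-2}\sum_{1\le i\ne l\le n}H(Y_i,Y_l)\to E\,H(Y_1,Y_2)$ almost surely.

(ii) {\rm (von Bahr and Esseen~\cite{BE})} If $d_1,\dots,d_m$ are martingale differences and $1\le p\le2$, then $E|\sum_id_i|^p\le2\sum_iE|d_i|^p$.
\end{fact}

\subsection{The potential}

The function $\psi$ is convex. It is finite on $[1,\alpha]$ by~\eqref{hyp2}, and its right derivative at $1$ is negative by~\eqref{hyp1}. Hence
\begin{equation}\label{psi}
\psi(p)<1\quad\mbox{for }1<p<\kappa,\qquad\qquad \psi(p)>1\quad\mbox{for }\kappa<p\le\alpha.
\end{equation}
Define the potential $V$ and its symmetrized version $U$ by $V(\varnothing):=0$ and
$$
\ee^{-V(x)}:=A(x)\,\ee^{-V(\parent{x})}\quad(x\neq\varnothing),\qquad
\ee^{-U(x)}:=\ee^{-V(x)}+\sum_{y:\,\parent{y}=x}\ee^{-V(y)}.
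$$
The nonnegative martingale $W_k:=\sum_{|x|=k}\ee^{-V(x)}$ converges almost surely to a finite limit $W_\infty$. Note that $W_1=\sum_{i=1}^\nu A_i$.

\begin{fact}[Biggins~\cite{B}, Lyons~\cite{L}]\label{f:biggins}
If~\eqref{hyp1} holds and $\E(W_1\log^+W_1)<\infty$, then $W_\infty>0$, $\P^*$-a.s.
\end{fact}

The walk is reversible, with conductance $\ee^{-V(x)}$ on the edge $\{\parent{x},x\}$, and $\ee^{-U}$ is its invariant measure restricted to $\T$. The edges between generations $k-1$ and $k$ form a cutset of total conductance $W_k$, and $\sum_k1/W_k=\infty$ almost surely. By the Nash-Williams criterion~\cite[Section 2.5]{LPbook} the walk is recurrent, so every $\oT_n$ is finite.

For $1<p<\min(\kappa,2)$, we have $\E\sum_{x\in\T}\ee^{-pU(x)}=\E[(1+W_1)^p]\sum_{k\ge0}\psi(p)^k<\infty$. Since $\ell^p\subset\ell^2$,
\begin{equation}\label{l2}
\sum_{x\in\T}\ee^{-2U(x)}<\infty,\qquad\P\mbox{-a.s.}
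\end{equation}
In particular, the following set is almost surely finite and non-empty:
\begin{equation}\label{M}
\M:=\Big\{x\in\T: U(x)=\min_{y\in\T}U(y)\Big\}.
\end{equation}

\subsection{Power sums of the edge local times}

Fix a number $n\ge1$ of excursions. Let $N(x)$ be the number of steps from $\parent{x}$ to $x$ made up to time $\oT_n$, and put
$$
\Theta(x):=\sum_{y:\,\parent{y}=x}N(y),\qquad Z_k:=\sum_{|x|=k}N(x),\qquad Q_k:=\sum_{|x|=k}N(x)^p.
$$
The dependence on $n$ and on the exponent $p>1$ is suppressed. We have $Z_0=N(\varnothing)=n$, and $Z_k=0$ for all large $k$. A closed path in a tree crosses each edge equally often in the two directions, so
\begin{equation}\label{siteedge}
L_{\oT_n}(x)=N(x)+\Theta(x),\qquad \oT_n=2\sum_{k\ge0}Z_k.
\end{equation}

Here is the branching structure (compare~\cite[Lemma 3.1]{AR}). Given $\omega$, attach to the vertices $x$ independent lists of i.i.d.\ neighbors with law $\omega(x,\cdot)$, and let the walk follow the next unread entry whenever it leaves $x$. Cut the list at $x$ into blocks, each ending with an entry $\parent{x}$, and let $\eta_l^x(i)$ be the number of entries $x^{(i)}$ in the $l$-th block. At time $\oT_n$ the walk has read exactly $N(x)$ blocks at $x$. Therefore
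\begin{equation}\label{branching}
N(x^{(i)})=\sum_{l=1}^{N(x)}\eta_l^x(i),\qquad1\le i\le\nu_x.
\end{equation}
Given $\omega$, the vectors $\eta^x_1,\eta^x_2,\dots$ are i.i.d.\ and independent of $N(x)$. The entry $\eta^x_l(i)$ has mean $A(x^{(i)})$, and $\sum_i\eta_l^x(i)$ is geometric on $\{0,1,\dots\}$ with mean $\sum_iA(x^{(i)})$. Thus $E_\omega N(x)=n\,\ee^{-V(x)}$ and $E_\omega\,\xi_1(x)=\ee^{-U(x)}$. By the law of large numbers, almost surely, for every $x$ and $k$,
\begin{equation}\label{lln}
\frac1n\,L_{\oT_n}(x)\to\ee^{-U(x)},\qquad\frac1n\,Z_k\to W_k,\qquad n\to\infty.
\end{equation}

Let $\cF_k$ be generated by the vectors ${\bf A}(x)$ and the lists at the vertices $|x|<k$. By~\eqref{branching}, $N(x)$ is $\cF_k$-measurable for $|x|\le k$. Under $\p$, given $\cF_k$, the pairs formed by ${\bf A}(x)$ and the list at $x$, for $|x|=k$, are i.i.d. A geometric variable with mean $a$ has generating function $(1+(1-s)a)^{-1}$, and its $\alpha$-th moment is at most $c\,(1+a)^\alpha$. Hence, for $|x|=k$, on $\{N(x)=j\}$,
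\begin{equation}\label{gf}
\e\big(s^{\Theta(x)}\,\big|\,\cF_k\big)=\E\big[(1+(1-s)W_1)^{-j}\big],\qquad0\le s\le1,
\end{equation}
and, by~\eqref{hyp2} and Minkowski's inequality,
\begin{equation}\label{moments}
\e\big(\Theta(x)\,\big|\,\cF_k\big)=N(x),\qquad\e\big(\Theta(x)^p\,\big|\,\cF_k\big)\le c\,N(x)^p,\qquad1\le p\le\alpha.
\end{equation}
In particular $(Z_k)_{k\ge0}$ is a martingale under $\p$, and Doob's inequality gives
\begin{equation}\label{doob}
\p\Big(\sup_{k\ge0}Z_k>r\Big)\le\frac nr,\qquad r>0.
\end{equation}

\begin{lemma}\label{l:drift}
Let $1<p<\alpha$ and $\varrho>\psi(p)$. For all $n\ge1$ and $k\ge0$,
$$
\psi(p)\,Q_k\ \le\ \e(Q_{k+1}\,|\,\cF_k)\ \le\ \varrho\,Q_k+c_\varrho\,Z_k.
$$
\end{lemma}

\begin{proofof}{Lemma~\ref{l:drift}}
By~\eqref{branching}, a vertex of generation $k$ with $N(x)=j\ge1$ contributes $j^p\,\e(R_j)$ to the conditional expectation, where
$$
R_j:=\sum_{i=1}^\nu\Big(\frac1j\sum_{l=1}^j\eta_l^\varnothing(i)\Big)^p\le\Big(\frac1j\sum_{l=1}^j\sum_{i=1}^\nu\eta_l^\varnothing(i)\Big)^p.
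$$
Jensen's inequality under $P_\omega$ gives $\e(R_j)\ge\psi(p)$, whence the lower bound. As $j\to\infty$, $R_j\to\sum_iA_i^p$ almost surely, and $(R_j)$ is bounded in $L^{\alpha/p}(\p)$ by~\eqref{moments}. So $\e(R_j)\to\psi(p)$, and $j^p\,\e(R_j)\le\varrho\,j^p+c_\varrho\,j$ for all $j\ge1$.
\end{proofof}

For $p>\kappa$ the process $(Q_k)$ grows geometrically in mean. As with a geometric series, its sum before it passes a level is then at most of the order of that level.

\begin{lemma}\label{l:sum}
Let $\kappa<p<\alpha$. For $n\ge1$, an integer $h\ge0$ and $s>0$, let $\tau:=\inf\{k\ge h: Q_k>s\}$. Then
$$
\e\Big(\sum_{h\le k<\tau}Q_k\Big)\le c\,s.
$$
\end{lemma}

\begin{proofof}{Lemma~\ref{l:sum}}
Let $\beta:=\alpha/p>1$ and $\gamma:=(\psi(p)-1)/2>0$. Since $Q_{k+1}\le\sum_{|x|=k}\Theta(x)^p$, Minkowski's inequality and~\eqref{moments} give $\e(Q_{k+1}^\beta\,|\,\cF_k)\le c\,Q_k^\beta$. Consequently
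$$
\e\big((Q_{k+1}-KQ_k)^+\,\big|\,\cF_k\big)\le c\,K^{1-\beta}Q_k\le\gamma\,Q_k
$$
for a large enough constant $K\ge1$. By Lemma~\ref{l:drift}, $\e(\min(Q_{k+1},KQ_k)\,|\,\cF_k)\ge(1+\gamma)Q_k$. The process $Y_k:=\min(Q_k,Ks)$ therefore satisfies
$$
\e(Y_{k+1}-Y_k\,|\,\cF_k)\ge\gamma\,Q_k\qquad\mbox{on }\{Q_k\le s\}.
$$
Sum over $h\le k<\tau\wedge l$, take expectations and let $l\to\infty$. As $0\le Y_k\le Ks$, the lemma follows with $c=K/\gamma$.
\end{proofof}

\subsection{The random walk $(X_n)_{n\ge0}$}

We need only one estimate on the time scale of the walk.

\begin{lemma}\label{l:time}
Let $\kappa<t<\infty$. Then $\p$-almost surely, $\oT_n\le n^t$ for all large $n$.
\end{lemma}

\begin{proofof}{Lemma~\ref{l:time}}
Choose $\kappa<p<u<v<t$ with $p<\alpha$, and apply Lemma~\ref{l:sum} with $h=0$ and $s=n^u$. Since $Q_k\le Z_k^p$, \eqref{doob} gives $\p(\tau<\infty)\le n^{1-u/p}$. The $N(x)$ are integers, so $Z_k\le Q_k$, and by~\eqref{siteedge}, $\oT_n\le2\sum_{k<\tau}Q_k$ on $\{\tau=\infty\}$. Hence
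$$
\p(\oT_n>n^v)\le n^{1-u/p}+c\,n^{u-v}.
$$
The Borel--Cantelli lemma along powers of $2$, together with monotonicity, gives $\oT_n\le(2n)^v\le n^t$ for all large $n$.
\end{proofof}

\section{Proof of Theorem~\ref{t:main}: Case $\kappa\in(2,\infty]$}\label{s:large}

The next two statements hold for every $\kappa\in(1,\infty]$, and will be used again in Section~\ref{s:small}.

\begin{proposition}\label{p:one}
$\p$-almost surely, for all large $n$ and all $j\in[\oT_{n-1},\oT_n]$,
$$
x\in\F(j)\setminus\M\quad\Longrightarrow\quad\max_{1\le i\le n}\xi_i(x)>\frac n2.
$$
\end{proposition}

\begin{lemma}\label{l:first}
Let $1<p<\min(\kappa,\alpha)$. For all integers $h\ge1$ and all $r>0$,
\begin{align}
\p\Big(\max_{|x|<h}\xi_1(x)>r\Big)&\le c\,h\,r^{-p},\label{low}\\
\p\Big(\max_{|x|\ge h}\xi_1(x)>0\Big)&\le\frac1{h+1}.\label{high}
\end{align}
\end{lemma}

We first explain how they settle the case $\kappa>2$.

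\begin{proofof}{Theorem~\ref{t:main} (i)}
If $E_\omega(\xi_1^*)<\infty$, then $\xi_n^*/n\to0$ by the Borel--Cantelli lemma, and so $\max_{i\le n}\xi_i^*=o(n)$. Proposition~\ref{p:one} thus shows that, for any $\kappa$ and almost every $\omega$,
\begin{equation}\label{criterion}
E_\omega(\xi_1^*)<\infty\quad\Longrightarrow\quad P_\omega\big(\F(j)\subset\M\mbox{ for all large }j\big)=1.
\end{equation}
If $\kappa>2$, take $2<p<\min(\kappa,\alpha)$ and $h=\lceil r^{p/2}\rceil$ in Lemma~\ref{l:first}. This gives $\p(\xi_1^*>r)\le c\,r^{-p/2}$ for $r\ge1$. Hence $\e(\xi_1^*)<\infty$, and~\eqref{criterion} applies.
\end{proofof}

\begin{proofof}{Proposition~\ref{p:one}}
Fix $\omega$. By~\eqref{l2} there is an $h$ such that $\sum_{|x|\ge h}\ee^{-2U(x)}<1/16$. Fact~\ref{f:classical} (i), with the kernel $H(\xi,\xi'):=\sum_{|x|\ge h}\xi(x)\xi'(x)$, shows that $P_\omega$-almost surely,
$$
\frac1{n^2}\sum_{|x|\ge h}\ \sum_{1\le i\ne l\le n}\xi_i(x)\,\xi_l(x)\ \longrightarrow\ \sum_{|x|\ge h}\ee^{-2U(x)}<\frac1{16}.
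$$
Nonnegative numbers $a_1,\dots,a_n$ with sum $S$ and maximum $a$ satisfy $\sum_{i\ne l}a_ia_l=\sum_ia_i(S-a_i)\ge S(S-a)\ge(S-a)^2$. Hence, for all large $n$,
\begin{equation}\label{trim}
L_{\oT_n}(x)\le\max_{1\le i\le n}\xi_i(x)+\frac n4\qquad\mbox{simultaneously for all }|x|\ge h.
\end{equation}

Let $n$ be large and $\oT_{n-1}\le j\le\oT_n$. Fix $y\in\M$. By~\eqref{lln}, each of the finitely many $x\notin\M$ with $|x|<h$ satisfies $L_j(x)\le L_{\oT_n}(x)<L_{\oT_{n-1}}(y)\le L_j(y)$, and so is not in $\F(j)$. Any $x\in\F(j)\setminus\M$ therefore has $|x|\ge h$. It also satisfies $L_{\oT_n}(x)\ge L_j(x)\ge L_j(\varnothing)\ge n-1$, and~\eqref{trim} concludes the proof.
\end{proofof}

\begin{proofof}{Lemma~\ref{l:first}}
Take $n=1$. By~\eqref{psi}, Lemma~\ref{l:drift} applies with some $\varrho<1$, and gives $\e(Q_{k+1})\le\varrho\,\e(Q_k)+c_\varrho$. Thus $\sup_k\e(Q_k)<\infty$. By~\eqref{siteedge} and~\eqref{moments},
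$$
\e\sum_{|x|<h}\xi_1(x)^p\le c\sum_{k<h}\e(Q_k)\le c'\,h,
$$
which implies~\eqref{low}.

Jensen's inequality in~\eqref{gf} yields $\e(s^{Z_{k+1}})\ge\e((2-s)^{-Z_k})$. The map $s\mapsto1/(2-s)$ sends $\frac l{l+1}$ to $\frac{l+1}{l+2}$. Iterating $h$ times from $s=0$, we get $\p(Z_h=0)\ge\frac h{h+1}$, which is~\eqref{high}.
\end{proofof}

\section{Proof of Theorem~\ref{t:tail}}\label{s:tail}

\begin{proofof}{Theorem~\ref{t:tail} (i)}
Take $n=1$. By~\eqref{siteedge}, $\xi_1(x)\le Z_{|x|}+Z_{|x|+1}$. So $\xi_1^*\le2\sup_kZ_k$, and~\eqref{doob} applies.
\end{proofof}

At $\kappa=2$ we gain over Doob's inequality because $\psi(p)$ is close to $1$ for $p$ slightly above $2$.

\begin{proofof}{Theorem~\ref{t:tail} (ii)}
Take $n=1$, fix $K>1$ and $0<\delta<1$, and let
$$
\tau:=\inf\Big\{k\ge0: Z_k>Kr\ \mbox{ or }\ \max_{|x|=k}N(x)>\delta r\Big\}.
$$
We first show that, for a constant $c_1$ depending only on the law of $W_1$,
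\begin{equation}\label{qv}
\e\sum_{|x|<\tau}N(x)^2\le c_1Kr.
\end{equation}
Put $\gamma:=\frac12\E[((1-W_1)^+)^2]$. This number is positive. Otherwise $W_1=1$ almost surely, so all $A_i\le1$ and $\psi$ is non-increasing, contradicting $\psi(3/2)<1=\psi(2)$. Let $\lambda:=1/(Kr)$. We use~\eqref{gf} and the inequalities $1+(1-\ee^{-\lambda})W_1\le\ee^{\lambda W_1}$ and $\ee^u\ge1+u+\frac12(u^+)^2$. For $|x|=k$, on $\{N(x)=j\}$, they give
$$
\e\big(\ee^{-\lambda\Theta(x)}\,\big|\,\cF_k\big)\ge\ee^{-\lambda j}\,\E\big(\ee^{\lambda j(1-W_1)}\big)\ge\ee^{-\lambda j}\,(1+\gamma\lambda^2j^2).
$$
Multiply over $|x|=k$. On $\{k<\tau\}$, where $\lambda Z_k\le1$, we obtain
$$
\e\big(\ee^{-\lambda Z_{k+1}}-\ee^{-\lambda Z_k}\,\big|\,\cF_k\big)\ge\ee^{-1}\gamma\lambda^2\sum_{|x|=k}N(x)^2.
$$
Since $\ee^{-\lambda Z_{\tau\wedge l}}-\ee^{-\lambda Z_0}\le1-\ee^{-\lambda}\le\lambda$ for every $l$, summing over $k$ proves~\eqref{qv} with $c_1=\ee/\gamma$.

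For $|x|<\tau$ we have $N(x)\le\delta r$. By~\eqref{siteedge},~\eqref{moments} and~\eqref{qv},
\begin{equation}\label{before}
\p\Big(\max_{|x|<\tau}\xi_1(x)>r\Big)\le\frac c{r^\alpha}\,\e\sum_{|x|<\tau}N(x)^\alpha\le\frac{c\,c_1K\delta^{\alpha-2}}r.
\end{equation}

It remains to bound $\p(\tau<\infty)$. As $\psi$ is continuous at $2$ and $\psi(2)=1$, we can pick $p\in(2,\alpha)$ with $\psi(p)<\varrho:=1+\delta^3$. By Lemma~\ref{l:drift} and~\eqref{qv}, for every $l$,
$$
\e(Q_{\tau\wedge l})\le1+\e\sum_{|x|<\tau}\big(\delta^3N(x)^p+c_\varrho N(x)\big)\le1+\big(\delta^3(\delta r)^{p-2}+c_\varrho\big)\,c_1Kr.
$$
On $\{\tau<\infty\}$, either $Z_\tau>Kr$ or $Q_\tau>(\delta r)^p$. So~\eqref{doob} and Markov's inequality give, as $r\to\infty$,
$$
\p(\tau<\infty)\le\frac1{Kr}+\frac{c_1K\delta}r+O(r^{1-p}).
$$
Together with~\eqref{before}, this yields
$$
\limsup_{r\to\infty}\ r\,\p(\xi_1^*>r)\le\frac1K+c_1K\delta+c\,c_1K\delta^{\alpha-2},
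$$
where $c$ and $c_1$ do not depend on $K$, $\delta$ or $p$. Let $\delta\to0$ and then $K\to\infty$.
\end{proofof}

For $\kappa<2$ there is an exponent $p$ to which both Lemma~\ref{l:sum} and the von Bahr--Esseen inequality apply. It will follow that $(Z_k)$ is unlikely to fall from a value of order $n$ to zero unless some edge local time on the way is also of order $n$.

\begin{proofof}{Theorem~\ref{t:tail} (iii)}
Fix $\kappa<p<\min(\alpha,2)$ and $K,\delta,\varepsilon>0$. For $n\ge1$ and $h\ge0$, let $\tau$ be as in Lemma~\ref{l:sum}, with $s:=K\varepsilon^{p-1}n^p$. For $l>h$,
$$
Z_{\tau\wedge l}-Z_h=\sum_{k=h}^{l-1}1_{\{k<\tau\}}\sum_{|x|=k}\big(\Theta(x)-N(x)\big).
$$
Apply Fact~\ref{f:classical} (ii) to the sum over $k$ and then, given $\cF_k$, to the sum over $x$, whose terms are independent and centered. By~\eqref{moments} and Lemma~\ref{l:sum},
$$
\e\,|Z_{\tau\wedge l}-Z_h|^p\le c\,\e\sum_{h\le k<\tau}Q_k\le c'K\varepsilon^{p-1}n^p.
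$$
Since $Z_l=0$ for all large $l$, Fatou's lemma and Markov's inequality give $\p(Z_h>\delta n,\ \tau=\infty)\le c'K\varepsilon^{p-1}\delta^{-p}$. If $\sup_kZ_k\le Kn$ and $\max_{|x|\ge h}N(x)\le\varepsilon n$, then $Q_k\le s$ for all $k\ge h$, that is, $\tau=\infty$. Hence by~\eqref{doob}, for all $n$ and $h$,
\begin{equation}\label{fall}
\p\Big(Z_h>\delta n,\ \max_{|x|\ge h}N(x)\le\varepsilon n\Big)\le\frac1K+c'K\varepsilon^{p-1}\delta^{-p}.
\end{equation}

Let $m_h:=E_\omega(\max_{|x|\ge h}\xi_1(x))$. As $n\to\infty$, almost surely $Z_h/n\to W_h$ by~\eqref{lln}, and
$$
\frac1n\max_{|x|\ge h}N(x)\le\frac1n\sum_{i=1}^n\max_{|x|\ge h}\xi_i(x)\to m_h.
$$
By Fatou's lemma, the right-hand side of~\eqref{fall} bounds $\P(W_h>\delta,\ m_h<\varepsilon)$. An excursion visits finitely many vertices, so on $\{E_\omega(\xi_1^*)<\infty\}$ dominated convergence gives $m_h\to0$ as $h\to\infty$. Another application of Fatou's lemma shows that
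$$
\P\big(W_\infty>\delta,\ E_\omega(\xi_1^*)<\infty\big)\le\frac1K+c'K\varepsilon^{p-1}\delta^{-p}.
$$
Let $\varepsilon\to0$, then $K\to\infty$, then $\delta\to0$. We find that $E_\omega(\xi_1^*)=\infty$ almost surely on $\{W_\infty>0\}$, and Fact~\ref{f:biggins} completes the proof.
\end{proofof}

\section{Proof of Theorem~\ref{t:main}: Case $1<\kappa\le2$}\label{s:small}

\subsection{Proofs of~\eqref{far} and~\eqref{near}: Case $1<\kappa<2$}

\begin{proofof}{\eqref{far}}
Let $m:=\max_{x\in\T}\ee^{-U(x)}$. By Theorem~\ref{t:tail} (iii) and the second Borel--Cantelli lemma under $P_\omega$, we have $\xi_n^*>2mn$ for infinitely many $n$, $\p^*$-a.s. On the other hand, $\max_{y\in\M}L_{\oT_n}(y)/n\to m$ by~\eqref{lln}. Therefore, $\p^*$-almost surely,
\begin{equation}\label{out}
\F(\oT_n)\cap\M=\emptyset\qquad\mbox{for infinitely many }n.
\end{equation}

Choose $0<q<\kappa-1$ and $t>\kappa$ with $\frac qt>\frac{\kappa-1}\kappa-\varepsilon$, and then $p\in(1+q,\kappa)$. By~\eqref{low},
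$$
\p\Big(\max_{i\le2n}\ \max_{|x|<(2n)^q}\xi_i(x)>\frac n2\Big)\le c\,n^{1+q-p},
$$
which is summable along powers of $2$. So almost surely, for all large $n$, no vertex with $|x|<n^q$ has $\max_{i\le n}\xi_i(x)>n/2$. By Proposition~\ref{p:one} and Lemma~\ref{l:time}, all large $n$ as in~\eqref{out} satisfy
$$
\inf_{x\in\F(\oT_n)}|x|\ge n^q\ge(\oT_n)^{q/t}.
$$
This proves~\eqref{far}.
\end{proofof}

\begin{proofof}{\eqref{near}}
By Theorem~\ref{t:tail} (i) and Fatou's lemma, $\liminf_nn\,P_\omega(\xi_1^*>n/2)<\infty$ for almost every $\omega$. For such an $\omega$,
$$
P_\omega\Big(\max_{i\le n}\xi_i^*\le\frac n2\ \mbox{ for infinitely many }n\Big)\ge\limsup_{n\to\infty}\Big(1-P_\omega\Big(\xi_1^*>\frac n2\Big)\Big)^n>0.
$$
The event on the left is unaffected by changing finitely many of the $\xi_i^*$, so it has probability one by Kolmogorov's zero--one law. Proposition~\ref{p:one} now shows that $\F(\oT_n)\subset\M$ for infinitely many $n$. Since $\M$ is finite,~\eqref{near} follows.
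\end{proofof}

\subsection{Proof of Theorem~\ref{t:main} (ii): Case $\kappa=2$}

On $\{\#\T<\infty\}$ we have $E_\omega(\xi_1^*)\le\sum_x\ee^{-U(x)}<\infty$, and~\eqref{criterion} applies. Let $n(j):=\min\{n:\oT_n\ge j\}$, which tends to infinity almost surely, and
$$
D_j:=\Big\{\max_{i\le n(j)}\xi_i^*>\frac{n(j)}2\Big\}.
$$
In view of Proposition~\ref{p:one}, it suffices to show that
\begin{equation}\label{goal}
\p(D_j,\ \#\T=\infty)\to0,\qquad j\to\infty.
\end{equation}
We shall see that $n(j)$ has a deterministic order of magnitude, which we do not need to identify.

We start with the usual truncated-mean bounds of renewal theory (compare Erickson~\cite{E}). Put $\theta_i:=\min\big((\oT_i-\oT_{i-1})/j,\,1\big)$ and $\mu_j:=E_\omega(\theta_1)>0$. Then $n(j)$ is the first $n$ with $\theta_1+\dots+\theta_n\ge1$, and at that time the sum is at most $2$. Markov's inequality gives $P_\omega(n(j)\le2r)\le2r\mu_j$, and Wald's identity gives $E_\omega(n(j))\le2/\mu_j$. The event $\{n(j)\ge i\}$ is independent of $\xi_i^*$ under $P_\omega$. Hence, for every $r>0$,
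\begin{equation}\label{wald}
P_\omega(D_j)\le P_\omega\big(n(j)\le2r\big)+\sum_{i\ge1}P_\omega\big(n(j)\ge i,\ \xi_i^*>r\big)\le2r\mu_j+\frac2{\mu_j}\,P_\omega(\xi_1^*>r).
\end{equation}

Fix $0<\varepsilon<1$, and let $a_j>0$ be a quantile of $\mu_j$:
$$
\P(\mu_j>a_j)\le\varepsilon\le\P(\mu_j\ge a_j).
$$
By dominated convergence $\mu_j\to0$ almost surely, so $a_j\to0$. We claim that there is a $b>0$, independent of $j$, such that
\begin{equation}\label{quantile}
\P(\mu_j<b\,a_j,\ \#\T=\infty)\le2\varepsilon.
\end{equation}
Let $\mu_j(x)$ be defined as $\mu_j$, but for the marked subtree rooted at $x$. An excursion which visits $x\ne\varnothing$ must afterwards return to $\parent{x}$. So by the strong Markov property,
$$
\mu_j\ge P_\omega\big(\xi_1(x)\ge1\big)\,\mu_j(x).
$$
Let $G_h$ be the number of vertices in generation $h$. Given $G_h$, the variables $\mu_j(x)$, $|x|=h$, are independent copies of $\mu_j$. Thus
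$$
\P\Big(\max_{|x|=h}\mu_j(x)<a_j,\ \#\T=\infty\Big)\le\E\big[(1-\varepsilon)^{G_h}1_{\{G_h\ge1\}}\big].
$$
Almost surely $G_h$ tends to $0$ or to $\infty$, so we may fix $h\ge1$ for which the right-hand side is at most $\varepsilon$. Generation $h$ is finite, so we may then fix $b>0$ such that, with $\P$-probability at least $1-\varepsilon$, $P_\omega(\xi_1(x)\ge1)\ge b$ for all $|x|=h$. Neither choice involves $j$, and~\eqref{quantile} follows.

Finally, use~\eqref{wald} with $r=\varepsilon/a_j$ on the event $\{b\,a_j\le\mu_j\le a_j\}$, and integrate over $\omega$:
$$
\p(D_j,\ \#\T=\infty)\le3\varepsilon+2\varepsilon+\frac2{b\,a_j}\,\p\Big(\xi_1^*>\frac\varepsilon{a_j}\Big).
$$
The last term tends to $0$ by Theorem~\ref{t:tail} (ii). As $\varepsilon$ is arbitrary, we obtain~\eqref{goal}, and so $\p(\F(j)\subset\M)\to1$. Tightness follows because $\M$ is almost surely finite. The proof of Theorem~\ref{t:main} is complete.\hfill$\Box$

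\end{document}
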